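\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{obs}[subsection]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\US}{\mathbf{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\bd}{\partial}
\begin{document}

\title{Convex bodies with a central cross-section in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ellipsoid, central symmetry, false center, Bianchi--Gruber conjecture}

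\begin{abstract}
Cut a strictly convex body $K\subset\R^3$ by one plane normal to each unit vector, and suppose that
\begin{itemize}
\item the plane depends continuously on the vector, and
\item each of these cross-sections has central symmetry.
\end{itemize}
We show that $K$ has central symmetry, and is an ellipsoid unless an open set of the planes pass through its center. No differentiability is assumed.

We deduce the 1987 conjecture of Bianchi and Gruber for strictly convex bodies in every dimension $n\ge3$.
\end{abstract}
\maketitle

\section{Introduction and overview}

A set is \emph{central} when reflection through some point, its \emph{center}, carries it to itself. All cross-sections of an ellipsoid are central. We ask how few central cross-sections force a convex body to be an ellipsoid.

\begin{definition}[\textbf{Central family}]
A \emph{central family} for a convex body $K\subset\R^n$ is a family of hyperplanes
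\[
H_u=\{q: q\cdot u=\delta(u)\},\qquad u\in\US^{n-1},
\]
with $\delta$ continuous, such that each $H_u$ meets the interior of $K$ and each $K\cap H_u$ is central.
\end{definition}

Bianchi and Gruber \cite{bg} conjectured that for $n\ge3$, a body with a central family is an ellipsoid, provided that the hyperplanes, with possibly a few exceptions, miss any center the body may have. Our main result is the following.

\textbf{Theorem \ref{thm:main}} (Main Theorem).
\emph{Let $K\subset\R^3$ be a strictly convex body with a central family. Then $K$ is central, and each section in the family that misses the center is an ellipse. Moreover, $K$ is an ellipsoid unless $H_u$ and $H_{-u}$ both contain the center for a nonempty open set of $u$.}

The higher-dimensional statement follows by projection (Theorem \ref{thm:n}). This proves the conjecture for strictly convex bodies, the class for which it is recorded in \cite[\S2.2]{z}. The original formulation also allows segments in $\bd K$, and we do not settle that case.

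The exception in the Theorem is needed, as observed in \cite{mm}. Flatten a ball slightly and symmetrically near its poles. Take $\delta$ small near the poles, and zero elsewhere.

Our starting point is a theorem of Solomon, extended to hypersurfaces by Gur \cite{gur}.

\begin{prop}[\cite{s}]\label{prop:sol}
Suppose a $C^2$ tube has convex horizontal cross-sections of positive curvature, and that all its transverse plane sections of this kind, horizontal or not, are central. Then the tube is cylindrical or quadric.
\end{prop}

That hypothesis involves a three-parameter family of planes. With two parameters, earlier results need special families. For concurrent planes one has Rogers' theorem \cite{r} and the False Centre Theorem \cite{apr,l}. Olovjanishnikov \cite{o} treated planes that touch an inner body at the centers of their sections. Bianchi and Gruber \cite{bg} treated elliptical sections. Montejano \cite{m} proved that a strictly convex body is central when one has a plane for each unoriented direction, that is, when $\delta$ is odd. The result closest to ours assumes the symmetry of $K$ from the outset:

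\begin{prop}[Montejano and Morales-Amaya \cite{mm}]
Suppose $K=-K\subset\R^3$ has a central family with $\delta$ even, and $C^1$ near $\delta^{-1}(0)$. If the sections with $\delta=0$ are ellipses, then $K$ is an ellipsoid.
\end{prop}

Symmetry is also assumed in \cite{mo}, which concerns the special case conjectured by Barker and Larman \cite{bl}, where the planes support an inner body.

The main difficulty is that Proposition \ref{prop:sol} has no two-parameter analogue.

\begin{eg}\label{eg}
Let $E$ be any even function, and consider the surface
\[
x^2+y^2=E(z)+kz .
\]
The plane $x=mz+k/(2m)$ cuts it in the central curve $y^2=E(z)-m^2z^2-k^2/(4m^2)$. Rotating about the $z$-axis gives a two-parameter family of central sections. In general the surface is neither quadric nor central.
\end{eg}

We shall show that any counterexample contains a piece of Example \ref{eg}, and that no such piece extends to all directions. To describe the steps, we need one more term.

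\begin{definition}[\textbf{Diametral and exotic sections}]
A central section is \emph{diametral} if each chord through its center is a longest chord of $K$ in its direction. It is \emph{exotic} if it is neither diametral nor an ellipse.
\end{definition}

In \S\ref{sec:var} we differentiate the symmetry condition as the plane moves, following the idea of \cite{s}. This singles out a line through the center of almost every exotic section, its \emph{axis}. Let $t$ denote the volume that a plane cuts from $K$. The next three steps are as follows.

\textbf{Proposition \ref{prop:shape}} (Shape Lemma).
\emph{If exotic sections exist, they contain an annulus on which the affine shape of the section depends only on $t$.}

\textbf{Proposition \ref{prop:axis}} (Axis Lemma).
\emph{The position of the axis within that shape also depends only on $t$.}

\textbf{Proposition \ref{prop:rev}} (Revolution Lemma).
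\emph{If exotic sections exist, some of them arise as in Example \ref{eg}, with $k\ne0$.}

The Axis Lemma is the hardest. A moving axis produces polynomial vector fields tangent to the section, somewhat as in work on Banach's isometric subspace problem \cite{imn}. These make pieces of $\bd K$ algebraic, and the Kronecker--Castelnuovo theorem then leads to a contradiction.

By following the planes of Example \ref{eg} as $m$ decreases, we obtain

\textbf{Proposition \ref{prop:dich}} (Ellipse/Diametral).
\emph{Every section in a central family is an ellipse or diametral.}

The Main Theorem follows in \S\ref{sec:main}, and \S\ref{sec:app} treats higher dimensions.

\section{Variation and axis}\label{sec:var}

Until \S\ref{sec:app}, $K\subset\R^3$ is strictly convex, $S=\bd K$, and $\Sigma$ is a central family. We view $\Sigma$ as a topological sphere in the space of oriented planes. For a plane $H$, we write $c$ for the centroid of $K\cap H$, and $t$ for the volume of $K$ on its negative side. The elliptical and the diametral sections form closed subsets of $\Sigma$, so the exotic ones form an open subset.

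An \emph{oval} will be the boundary of a strictly convex plane body, with no smoothness required. Identities between $1$-forms on an oval are meant almost everywhere. Write $[v,w]$ for the determinant in $\R^2$. A vector field $Y$ is \emph{tangent} to an oval if $[Y(w),dw]=0$ on it.

The \emph{variation} of a family of ovals with radial functions $r(\theta)$ is the $1$-form $\omega=r\dot r\,d\theta$. It equals $[\dot w,dw]$ for any velocity field $\dot w$ of the motion. The integral of a function $f$ over the enclosed region changes at the rate $\int f\omega$.

\begin{obs}\label{obs}
An origin-centered oval with a nonzero linear tangent field is an ellipse.
\end{obs}

\begin{proof}
The norm defined by the oval is Lipschitz. By homogeneity, its derivative along the field vanishes almost everywhere, so the flow preserves it. A nontrivial bounded one-parameter subgroup of $GL_2$ is conjugate to the rotation group.
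\end{proof}

\subsection{Good planes}
Call $H\in\Sigma$ \emph{good} if $K$ has a unique supporting plane at almost every point of $S\cap H$. The singular points of $S$ have $\sigma$-finite length \cite[Theorem 2.2.5]{sch}, and two plane sections of $S$ share at most two points. So all but countably many planes are good.

Let $H$ be good. Choose affine coordinates $(w,z)$ with $H=\{z=0\}$ and $c=0$, and put $\g=S\cap H$. Nearby planes are graphs $z=\ell(w)$ of small affine functions. Project their sections to $H$. The radial functions of the projections are uniformly Lipschitz in $\ell$.

Recall that $f$ is \emph{strictly differentiable} at $0$ if
\[
f(\ell')-f(\ell'')=df(\ell'-\ell'')+o(|\ell'-\ell''|)\quad\text{as }\ell',\ell''\to0 .
\]
A convex function has this property wherever it is differentiable. Hence the radial functions have it for almost every $\theta$. By dominated convergence, so do $c$ and $t$.

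The variation of the section in the direction $\ell$ is $\ell\phi$. Here $\phi$ is the bounded $1$-form on $\g$ characterized by
\[
(v,\zeta)\text{ is tangent to }S\text{ at }w\iff [v,dw]=\zeta\phi .
\]
Also, $dt(\ell)$ is a positive constant times $\ell(0)$.

\begin{prop}\label{prop:var}
Let $H$ be good and exotic. Then near $H$, $\Sigma$ is a Lipschitz surface, strictly differentiable at $H$. There are numbers $p\ne0$ and $\ka$, and a basis $E_1,E_2,E_3$ with coordinates $x,y,z$ about $c$, such that $H=\{z=0\}$ and:
\begin{itemize}
\item[(i)] The tangent plane of $\Sigma$ is spanned by $y$ and $1+\ka x$. In these directions, $c$ has velocities $pE_2$ and $E_3$.
\item[(ii)] The field $V=p(1-\ka x)E_2+yE_3$ is tangent to $S$ almost everywhere on $\g$.
\item[(iii)] At its two points with $y=0$, the oval $\g$ is differentiable, with tangent $E_2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $L$ be the span of all limits of $(\ell'-\ell'')/|\ell'-\ell''|$, where $\ell'\neq\ell''$ tend to $0$ in $\Sigma$. Orthogonal projection to $L$ is bi-Lipschitz on $\Sigma$ near $H$, so $\dim L\ge2$. If $\dim L=2$, invariance of domain makes $\Sigma$ a Lipschitz graph over $L$, strictly differentiable at $H$.

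Split $\phi=\phi_e+\phi_o$ into even and odd parts under pullback by $w\mapsto-w$. Let $A(\ell)$ be the horizontal velocity of $c$. The sections in $\Sigma$ are central, so $\ell\phi-[A(\ell),dw]$ is even for $\ell\in L$. Writing $\ell=\ell_0+\ell_1$, constant plus linear, we get
\begin{equation}\label{eq:odd}
\ell_1\phi_e+\ell_0\phi_o=[A(\ell),dw]\qquad(\ell\in L).
\end{equation}
If $\phi_e=0$, then $S$ has parallel tangent planes at almost every antipodal pair on $\g$, making $H$ diametral. So $\phi_e\ne0$.

If $L$ contained independent linear functions $x$ and $y$, then \eqref{eq:odd} would make the nonzero linear field $yA(x)-xA(y)$ tangent to $\g$. Observation \ref{obs} forbids this. So $\dim L=2$, and the linear functions in $L$ are the multiples of a single $y$.

We have $y\phi_e=[A(y),dw]$, with $A(y)\ne0$ and $\phi_e$ bounded. This gives (iii), with $A(y)=pE_2$. Choose $x$ vanishing on $E_2$. Then $L$ contains some $1+\ka x$. Take the corresponding velocity of $c$ as $E_3$, so that $A(1+\ka x)=0$. Now \eqref{eq:odd} gives $\phi_o=-\ka x\phi_e$. Hence $y\phi=p(1-\ka x)[E_2,dw]$, which is (ii).
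\end{proof}

We call the line $y=0$ in $H$ the \textbf{axis}. The vectors $E_i$ may be rescaled freely, with corresponding changes in $p$ and $\ka$. We scale $E_3$ so that $dt(1+\ka x)=1$. Strict derivatives are continuous on the set where they exist, so all these data can be chosen locally to vary continuously among good exotic planes.

Write a tangent vector to $\Sigma$ as $\ell=\sigma y+(1+\ka x)\,dt$. The section then moves with velocity $\ell V/y$. Relative to its center, the velocity is
\begin{equation}\label{eq:vel}
\sigma\,\bigl(yE_3-p\ka xE_2\bigr)+dt\,\Bigl(\ka xE_3+\frac{p(1-\ka^2x^2)}{y}E_2\Bigr).
\end{equation}

\section{Shape}

The first term of \eqref{eq:vel} is linear in $(x,y)$, so the section moves affinely along the level curves of $t$. To exploit this, we first discard some levels. Call a value of $t$ \emph{good} if every plane of $\Sigma$ on that level is good and non-diametral.

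\begin{lem}\label{lem:O}
All diametral sections have the same center. Almost every value of $t$ is good.
\end{lem}

\begin{proof}
The first claim is the argument of Rogers \cite{r}. Any two planes share a direction. By strict convexity, $K$ has only one longest chord in that direction, and its midpoint must be the center of both sections.

Put this center at the origin. On planes $u^\perp$ through the origin, $t$ has gradient $-\int_{K\cap u^\perp}q$. This is Lipschitz in $u$, and vanishes at diametral planes. A $C^{1,1}$ function on a surface has a null set of critical values \cite{ba}. The planes that are not good exclude only countably many further values.
\end{proof}

\begin{prop}[Shape Lemma]\label{prop:shape}
Suppose $\Sigma$ has an exotic section. Then there is an annulus of exotic planes with a locally bi-Lipschitz parametrization $H(s,t)$, $(s,t)\in\R\times I$, in which $t$ is the volume, and
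\[
S\cap H(s,t)=c(s,t)+M(s,t)\g_t .
\]
Here $\g_t\subset\R^2$ is an origin-centered oval, and the linear maps $M(s,t):\R^2\to\R^3$ depend in a Lipschitz way on $(s,t)$. Both $H$ and $M$ are periodic in $s$.

For good $t$, the variation $\omega_t$ of $\g_t$ exists, and for \textbf{every} $s$,
\begin{equation}\label{eq:R}
\omega_t=[R,dw],\qquad R=\frac{p(1-\ka^2x^2)}{y}\,e+Bw .
\end{equation}
In this formula $B$ is a matrix, $Me=E_2$, and $x,y$ are pulled back by $M(s,t)$. All these data depend continuously on $s$.
\end{prop}

\begin{proof}
At a good exotic plane, $t$ is a submersion on $\Sigma$. So some good level $t=\tau$ contains an exotic plane. Near each such plane, that level is a $C^1$ curve.

Along this curve, transport a frame $M$ by the linear field $\sigma(yE_3-p\ka xE_2)$. This is a linear ODE with continuous coefficients. By \eqref{eq:vel}, the oval $M^{-1}(S\cap H-c)$ has zero variation, so it is a fixed non-elliptical oval $\g_\tau$. Limit points of the curve are therefore exotic too, and the curve closes up. The linear symmetry group of $\g_\tau$ is finite, by Observation \ref{obs}. So $M$ is periodic as well.

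Choose a smooth circle-valued function $s$ on nearby planes that restricts to a coordinate on the curve. Then $(s,t)$ gives bi-Lipschitz coordinates on an annulus in $\Sigma$.

By Observation \ref{obs}, the forms $[Bw,dw]$ on $\g_\tau$ make up a four-dimensional space. Choose smooth functions $f_1,\dots,f_4$ whose integrals against these forms separate them. Require the integrals of the $f_i$ over $M^{-1}(K\cap H-c)$ to be constant. By the Implicit Function Theorem, this extends $M$ uniquely to a thinner annulus. The extension is Lipschitz, periodic, and strictly differentiable at good planes.

Along any good level, the normalized oval has variation $[Bw,dw]$ for some $B$, by \eqref{eq:vel}. Our normalization forces $B=0$. So the oval depends only on $t$, first for good $t$, and then for all $t$ by continuity. The second term of \eqref{eq:vel} now gives \eqref{eq:R}, with $Bw$ accounting for the motion of $M$.
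\end{proof}

From here until Proposition \ref{prop:dich}, we assume that exotic sections exist and work on this annulus. We shrink $I$ freely. No $\g_t$ is an ellipse.

\section{Fixing the axis}

The left side of \eqref{eq:R} does not depend on $s$. We use this to prove

\begin{prop}[Axis Lemma]\label{prop:axis}
For each good $t$, the axis $\{y=0\}\subset\R^2$ is independent of $s$.
\end{prop}

Suppose not. By continuity, after shrinking $I$, \emph{the axes on each good level fill a fixed interval $J$ of directions.} We assume this throughout the section. By Proposition \ref{prop:var}(iii) and strict convexity, distinct axes on one level have non-parallel vectors $e$.

\begin{lem}\label{lem:alg}
After shrinking $I$, each $\g_t$ lies on an algebraic curve of degree at most $10$.
\end{lem}

\begin{proof}
By continuity, it suffices to treat good $t$. An \emph{even quadratic field} will mean a constant field plus a homogeneous quadratic one. Each axis $y_j=0$ supplies such a field, $Y_j=y_jR_j$, with
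\begin{equation}\label{eq:Y}
y_j\,\omega_t=[Y_j,dw],\qquad Y_j=p_j(1-\ka_j^2x_j^2)\,e_j\ \text{ on the line }y_j=0 .
\end{equation}
A field $Y$ is tangent to $\g_t$ exactly when $\operatorname{div}(fY)$ integrates to zero over the enclosed region for all smooth $f$. So having a nonzero even quadratic tangent field is a closed condition on $t$. We may assume that it holds for all $t\in I$, or for none.

\textbf{Case 1: $\g_t$ has such a field $Y$.}
For any two axes, the cubic field $C=y_2Y_1-y_1Y_2$ is tangent to $\g_t$. So the polynomial $[Y,C]$, of degree at most $5$, vanishes on $\g_t$. We are done unless it is identically zero for every pair of axes.

In that event, \eqref{eq:Y} makes $Y$ parallel to $e_j$ along every axis. Hence $Y(0)=0$, and $Y$ is homogeneous. The lowest-order terms of $[Y,C]=0$ then make $Y$ parallel to the nonzero linear field $p_1y_2e_1-p_2y_1e_2$. That field is therefore tangent to $\g_t$, contrary to Observation \ref{obs}.

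\textbf{Case 2: no $\g_t$ has such a field.}
Combining two axes linearly, we find for each $v\in\R^2$ an even quadratic field $Y_v$ with $[v,w]\,\omega_t=[Y_v,dw]$. It is unique, and hence linear in $v$. Put $Av=Y_v(0)$. By \eqref{eq:Y} and Proposition \ref{prop:var}(iii), $A$ is invertible, and an arc of $\g_t$ over $J$ is an orbit of the field $Aw$.

The cubic field $Y_w(w)$ is tangent to $\g_t$. It is parallel to $Aw$ on every axis, and hence everywhere. So $Y_w(w)=(1+Q(w))Aw$ for a quadratic form $Q$. It follows that
\[
Y_v(w)=(1+Q(w))Av+[v,w]B_0w
\]
for some matrix $B_0$. On our orbit, therefore,
\begin{equation}\label{eq:h}
\chi:=\omega_t(Aw)=\det A+\text{a quadratic form in }w .
\end{equation}

We claim that $\operatorname{tr}A=0$. The equations $\int_{\g_t}f\,[Aw,dw]=0$, for $f$ supported near the arc, determine $A$ up to scale. Their coefficients are Lipschitz in $t$. So, suitably scaled, $A$ has a derivative $\dot A$ along some sequence of good levels tending to $t$. Differentiating the equations gives
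\[
\int f\,[\dot Aw,dw]+\int\operatorname{div}(fAw)\,\omega_t=0 .
\]
Integrate by parts along the orbit, with a prime denoting the derivative along the flow:
\[
\chi'-\chi\operatorname{tr}A=[\dot Aw,Aw].
\]
By \eqref{eq:h}, the constant $\det A\operatorname{tr}A$ equals a quadratic form on the orbit. If it were nonzero, the orbit would lie on an origin-centered conic. A linear field tangent to such a conic is traceless, so the claim holds in any case.

All orbits of $A$ thus lie on conics. Off the conic $1+Q=0$, the oval $\g_t$ consists of arcs of such orbits. The derivative $Q'$ along the flow is not identically zero, since otherwise $Q$ would be constant on $\g_t$. That would make $\g_t$ an ellipse, directly if $Q\ne0$, and by Observation \ref{obs} if $Q=0$. By Rolle's theorem, each arc contains one of the at most four points of $\g_t$ where $Q'=0$. So $\g_t$ lies on five conics.
\end{proof}

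Let $F_t$ be the polynomial of least degree vanishing on $\g_t$. Its degree is lower semicontinuous in $t$, so we may assume the degree constant. Then $F_t$ is continuous up to scale. Its number of irreducible factors is upper semicontinuous, so we may assume that constant too.

The factors now define continuously varying irreducible curves $X_t$, which we call the \emph{components} of $\g_t$. Each shares an arc with $\g_t$, and none is a line. If $X_t$ is a component, so is $-X_t$. We write $X(s,t)=c+MX_t$.

\begin{lem}\label{lem:surf}
All but countably many points of $\R\times I$ have a neighborhood with the following property. For each component, the curves $X(s,t)$ lie on one irreducible algebraic surface $\cS_X$, which coincides with $S$ near some point of each of these curves.
\end{lem}

\begin{proof}
We count parameters, as in the degree reduction argument of \cite{gk}. Fix a plane $H_0$ of the annulus and a component of degree $d$. Choose a point $q$ on its arc in $S\cap H_0$ that is off the axis and nonsingular for $F_t$. Up to scale, one tangent vector $\ell$ to $\Sigma$ vanishes at $q$. The lines $\ell=0$ form a pencil, so we can choose $q$ to make this line cross the interior of $K$.

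The planes of $\Sigma$ through $q$ form a curve tangent to $\ell$. Take $H_1\ne H_0$ on this curve, close to $H_0$. Then any plane near $H_0$ meets any plane near $H_1$ at a point of $S$ near $q$. As $q$ is off the axis, distinct planes on the level curve through $H_1$ cut disjoint arcs near $q$.

Choose $N$ with $(dN+1)^2<N^3/6$, and take $dN+1$ of the latter planes. Vanishing on a plane curve of degree $d$ imposes at most $dN+1$ conditions on polynomials of degree $N$. So a nonzero polynomial $\cF$ of degree at most $N$ vanishes on all the corresponding curves $X(s,t)$. For each plane near $H_0$, the curve $X(s,t)$ meets these in $dN+1$ distinct points. By B\'ezout's theorem it lies in $\{\cF=0\}$. These curves cover a neighborhood of $q$ in $S$.

Take $\cF$ square-free. Only finitely many of the curves lie in its singular set. Each of the others passes through a point of $S$ near which $S$ coincides with a single component of $\{\cF=0\}$. That component then contains all nearby curves. A countable cover finishes the proof.
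\end{proof}

\subsection{Steiner surfaces}
A \emph{Steiner surface} is the image of a map $f:\PP^2\to\PP^3$ over $\mathbf C$, birational onto its image, given by a four-dimensional space $W$ of quadratic forms with no common zero. We need the following classical result.

\textbf{Kronecker--Castelnuovo Theorem} \cite{c,mp}.
\emph{An irreducible surface in $\PP^3$ with a two-dimensional family of reducible plane sections is ruled, or is a Steiner surface.}

For a general line $\lambda\subset\PP^2$, there is a unique line $\lambda'$ with $\lambda\lambda'\in W$. The map $\lambda\mapsto\lambda'$ is a birational involution. The conics $f(\lambda)$ and $f(\lambda')$ make up the section by a general tangent plane, and both pass through the point of tangency. We call them \emph{partners}.

\begin{lem}\label{lem:steiner}
Suppose the general conic on a Steiner surface is not a parabola. Then general partners are not translates of each other. If the centers of the conics fill out a surface, general partners are not concentric either.
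\end{lem}

\begin{proof}
The involution $\lambda\mapsto\lambda'$ cannot be induced by a linear involution $\iota$, trivial or not. Indeed, the products $\lambda\cdot\iota\lambda$ span all $\iota$-invariant quadratic forms. Either $\dim W=6$, or $f$ would be $\iota$-invariant and not birational. We show that each of the two relations would make the involution linear.

Write $f=\mathbf f/f_0$ in affine coordinates. Our hypothesis says that $f_0$ has rank $3$ or $2$.

\emph{Rank $3$.} If $\xi$ is the pole of $\lambda$ with respect to $f_0$, the center of $f(\lambda)$ is $\frac12(\operatorname{tr}_{f_0}\mathbf f-f(\xi))$. This determines a general $\lambda$, so concentric partners would have $\lambda'=\lambda$.

Translates have the same two points at infinity. The image of the conic $f_0=0$ is not a line, so $f$ has degree at most $2$ on that conic. By symmetry between the two points, we get $\lambda'=\lambda$ or $\lambda'=\iota\lambda$, where $\iota$ is the linear extension of the deck involution.

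\emph{Rank $2$.} Take $f_0=\xi_1\xi_2$. The line $\xi_3=a\xi_1+b\xi_2$ has image
\[
\tau\longmapsto\tau A_1(a)+(c_0+ac_1+bc_2+ab\,c_3)+\tau^{-1}A_2(b).
\]
Here the $c_i$ are fixed vectors, while $A_1(a)=\mathbf f(1,0,a)$ and $A_2(b)=\mathbf f(0,1,b)$ are nowhere zero, have degree two, and have nonconstant direction.

If the centers fill a surface, then $c_1,c_2,c_3$ satisfy at most one relation $\sum k_ic_i=0$. A second line with the same center exists in general only when there is such a relation with $k_1k_2\ne0$. It is then given by
\[
(a',b')=(a,b)+\frac{k_3-k_1b-k_2a}{k_1k_2}\,(k_1,k_2),
\]
which is affine in $(a,b)$.

For translates, the symmetric products $A_1(a')A_2(b')$ and $A_1(a)A_2(b)$ agree. Comparing directions, we see that $a'$ is a function of one of $a,b$, and $b'$ of the other. Both functions are M\"obius, since the involution is birational. Neither has a finite pole, since the product would blow up there. So again the involution is affine in $(a,b)$, and hence linear.
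\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:axis}]
Only countably many irreducible surfaces contain an open piece of $S$. For each Steiner surface among them, the non-general tangent planes lie on an algebraic curve. Almost every level of the Lipschitz function $t$ meets these curves in a countable set. Fix a good level of this kind, and write $\g=\g_t$.

Uncountably many axes occur on this level. So we can choose a point on it where Lemma \ref{lem:surf} applies and the axis is not locally constant. We work near that point, where uncountably many axes still occur.

Call a component $X$ \emph{complete} if $\deg X=\deg\cS_X$. Suppose $X$ is not complete. Non-reduced plane sections form a family of dimension at most one, so $\cS_X$ has a two-dimensional family of reducible sections. It is not a quadric, since $\deg X\geq 2$. Nor is it ruled. For $S$ contains no segments, so $\cS_X$ has an open set of real points of positive curvature. A line through such a point is not real, and its conjugate would make $\cS_X$ doubly ruled, hence quadric.

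Thus an incomplete $X$ is a conic on a Steiner surface, and our planes are tangent to that surface. By biduality, all incomplete components lie on the same Steiner surface.

\textbf{Step 1.} \emph{If $X$ and $-X$ are both complete, then $X$ is an origin-centered ellipse. Any two such components are homothetic.}

Let $F$, of degree $d$, define $X$. The polynomial $\cF$ of $\cS_X$ restricts to a nonzero constant multiple of $F$ on each plane of our level. By Proposition \ref{prop:var}(ii), the derivative $V\cF$ vanishes on $X$. It has degree at most $d$, so it is also a constant multiple of $F$. Restrict this identity to the axis, and do the same for $-X$. With constants $k_\pm$, we get
\[
p(1\pm\ka x)\,\bd_eF=k_\pm F\qquad\text{on }y=0 .
\]
Add these equations. On all but finitely many axes, $F$ has degree exactly $d$, and so $\bd_eF=0$ along the axis.

The homogeneous parts of $F$ therefore have parallel gradients on infinitely many lines, and hence everywhere. By Euler's identity, they are multiples of powers of a single form. Since $F$ is irreducible, we may write $F=G-1$ with $G$ homogeneous.

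We claim that some invertible linear field $Aw$ annihilates $G$. This is clear if $d=2$, so let $d\ge3$. Given a relation $\sum\mu_jy_j=0$ among axes, the field $Y=\sum\mu_jY_j$ is tangent to $X$, by \eqref{eq:Y}. So $YG=l\,(G-1)$ with $\deg l\le1$. The left side has no terms of degree below $2$, so $l=0$. Then $\bd_{Y(0)}G=0$, and irreducibility gives $Y(0)=0$. Thus $Y_j(0)=p_je_j$ depends linearly on $y_j$. Writing $y_j=[w_j,\cdot\,]$, we have $p_je_j=Aw_j$ for an invertible $A$. This field annihilates $G$ on infinitely many axes, which proves the claim.

Having a nonconstant polynomial first integral, $A$ is a center or a saddle. The orbits of a saddle bend away from the origin, and cannot contain an arc of $\g$. So $X$ is an origin-centered ellipse. Its tangent direction on each of infinitely many axes is $e$, and this determines it up to homothety.

\textbf{Step 2.} Distinct concentric homothetic ellipses are disjoint, and $\g$ is not an ellipse. So some component $X$ is incomplete.

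Its partner is not a component. Indeed, by biduality, the tangent vectors $y$ and $1+\ka x$ to $\Sigma$ vanish at the point of tangency. That point thus lies on the axis and differs from the center. If both partners were components, it would belong to their intersection, a fixed finite set in $\R^2$. This would allow only finitely many axes at general tangent planes.

So $X$ is the only incomplete component. If $-X\ne X$, then $-X$ is a complete conic, and lies on a quadric $\cQ$. This quadric has a strictly convex piece, so its section in a general direction is a conic with a center. Hence $X(s,t)$ is a translate of $\cQ\cap H(s,t)$.

If $-X=X$, then $\g$ has another component. By Step 1, it is an origin-centered ellipse, and lies on a quadric $\cQ$. Both components remain symmetric on nearby levels, by continuity. Hence $X(s,t)$ is concentric with $\cQ\cap H(s,t)$.

In either case, the relation holds for a Zariski dense set of conics on the Steiner surface. These conics form an irreducible family, so it holds for a general conic and also for its partner. General partners are therefore translates, or concentric. In the latter case the centers fill a surface, because $dc$ has rank $2$. This contradicts Lemma \ref{lem:steiner}.
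\end{proof}

\section{Revolution}

With the axis fixed, we can use a moving frame adapted to it. The periodicity in $s$ will force that frame to rotate.

\begin{prop}[Revolution Lemma]\label{prop:rev}
If $\Sigma$ has an exotic section, then in suitable affine coordinates, $S$ contains a band
\[
x^2+y^2=P(z)>0,\qquad |z|<\zeta_1 .
\]
Here $P(z)-kz$ is even for some $k>0$, and $P$ is not a polynomial of degree at most $2$. Moreover, $\Sigma$ contains a plane $x=m_1z+k/(2m_1)$, with $m_1>0$, whose section ranges over the heights $[-\zeta_1,\zeta_1]$.
\end{prop}

\begin{proof}
\textbf{Step 1: The frame.}
Let $E_1,E_2$ be the columns of $M$, and put $\nu=E_1\times E_2$. On a good level, the covector $y$ and the vector $e$ are proportional to $\int\nu\cdot dM$ and $\int M^{-1}dc$, taken over a period. Here $M^{-1}$ is a Lipschitz left inverse. By Stokes' theorem, these integrals are Lipschitz in $t$.

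After multiplying $M$ by a Lipschitz matrix function of $t$, we may therefore assume that $x,y$ are the standard coordinates on $\R^2$, that $\g_t$ encloses unit area, and that $dt=\nu\cdot dc$. The columns $E_1,E_2$ then agree with those of Proposition \ref{prop:var}, and $\nu\cdot E_3=1$.

Write $Bw=(ax+by,\ gx+hy)$. At every point of almost every level, \eqref{eq:vel} and \eqref{eq:R} give
\begin{equation}\label{eq:frame}
\begin{aligned}
dc&=pE_2\,\sigma+E_3\,dt,\\
dE_1&=-p\ka E_2\,\sigma+(\ka E_3-aE_1-gE_2)\,dt,\\
dE_2&=E_3\,\sigma-(bE_1+hE_2)\,dt .
\end{aligned}
\end{equation}
The Jacobian of the normal map $(s,t)\mapsto u$ is $\ka$ times a factor of constant sign. That map is a Lipschitz local homeomorphism. So $\ka$ does not change sign, and does not vanish almost everywhere. Shrink $I$ so that $\ka\not\equiv0$ on each good level.

For Lipschitz $f$, we have the distributional identity
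\[
\bd_s(E_2\times \bd_tf)-\bd_t(E_2\times \bd_sf)=\bd_sE_2\times \bd_tf-\bd_tE_2\times \bd_sf .
\]
Apply it to $f=c$ and $f=E_1$. Put $\xi=E_2\times E_3$, and let a prime denote the derivative along a level with respect to $\sigma$. On almost every level, $\xi$ and $\ka\xi+a\nu$ are then Lipschitz, with
\[
\xi'=bp\,\nu,\qquad(\ka\xi+a\nu)'=aE_1\times E_3+g\xi-bp\ka\,\nu .
\]
Since $\nu'=E_1\times E_3$, we conclude that
\begin{equation}\label{eq:mc}
\xi'=bp\,\nu,\qquad \ka'=g,\qquad a'=-2p\ka\,b .
\end{equation}

\textbf{Step 2: $R$ is constant on almost every level.}
By \eqref{eq:R}, the difference of two values of $R$ on one level is a tangent field of $\g_t$ of the form
\[
Z=(a_Zx+b_Zy)\,\bd_x+\frac{\psi}{y}\,\bd_y ,
\]
where $\psi$ is a constant plus a quadratic form. If $a_Z=b_Z=0$, then $\psi$ vanishes on $\g_t$. Since $\g_t$ is not an ellipse, this forces $Z=0$.

Such tangent fields form a space of dimension at most one. Otherwise, there are two with first components $x$ and $y$, and the odd cubic $y\psi_1-x\psi_2$ vanishes on $\g_t$. If the cubic is identically zero, the second field is linear, contrary to Observation \ref{obs}. If not, its linear part is nonzero, because $\g_t$ does not lie on lines. The zero line of that linear part meets $\g_t$, so the linear part divides the whole cubic. Then $\g_t$ lies on a conic, again a contradiction.

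Suppose now that $R$ is not constant. Then $R=R_0+\mu(s)Z$, with $Z\ne0$ and $\mu$ periodic and nonconstant.

If $a_Z\ne0$, then \eqref{eq:mc} gives
\[
a_Z\,\mu'=-2p\ka\,(b_0+\mu b_Z).
\]
By uniqueness for linear ODE's, $b_0+\mu b_Z$ does not change sign. Neither does $p\ka$. So $\mu$ is monotone, which is impossible.

If $a_Z=0$, then $b_Z\ne0$, and $\ka b\equiv0$ by \eqref{eq:mc}. Take an arc of the level on which $b$ is nonzero and nonconstant. There $\ka=0$, and hence $g=\ka'=0$. So $\psi$ has no $x^2$ or $xy$ term. The field $Z$ is thus independent of $x$, and nonzero for $y\ne0$. Almost every horizontal chord of $\g_t$ then has parallel tangents at its ends, contradicting strict convexity.

So $p,\ka,a,h$ depend only on $t$, with $\ka\ne0$. By \eqref{eq:mc}, $b=g=0$ and $\xi'=0$.

\textbf{Step 3: Integration.}
On each level, the vectors $E_2$ span the plane $\xi^\perp$. Its unit normal $n(t)$ is Lipschitz, and satisfies $n\cdot E_2=0$ and $n\cdot dE_2=0$. Hence $n$ is constant. Call it vertical. Then $E_2$ and $E_3$ are horizontal, and $c$ stays in a horizontal plane $z=0$. The horizontal determinant $j=[E_2,E_3]$ depends only on $t$.

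Write $E_2=\rho(t)\,v$, where $\dot\rho=-h\rho$. Then $dv=E_3\,\sigma/\rho$. So the polar angle of $v$ can replace $s$ as a coordinate, and $v$ depends on that angle alone. Reparametrize so that $[v,v_s]=1$. Then $\sigma=\rho^2ds/j$ and $E_3=jv_s/\rho$, so that
\[
dc=\alpha(t)\,v\,ds+\beta(t)\,v_s\,dt,\qquad\alpha\beta\ne0 .
\]
Equality of mixed distributional derivatives gives $\dot\alpha\,v=\beta\,v_{ss}$. So $v_{ss}$ is a constant multiple of $v$. Being periodic, $v$ traces an ellipse. After a linear change of horizontal coordinates and a rescaling of $s$, we have $v=(-\sin s,\cos s)$.

The average of $c$ over a level is independent of $t$. With that point as origin, $c=\alpha(t)(\cos s,\sin s,0)$. By \eqref{eq:frame}, $E_1=\bar E(t)-\ka c$, where the average $\bar E$ satisfies $\bd_t\bar E=-a\bar E$. So $\bar E$ has a fixed non-horizontal direction, which we take as the $z$-axis.

Along each level, $c$, $E_1$ and $E_2$ now rotate rigidly about the $z$-axis. So do the sections, which sweep out a band $x^2+y^2=P(z)$ on $S$. At $s=0$, the plane has the form $x=mz+\alpha$. The normals of our planes fill an open set, so we can choose a level with $m\alpha\ne0$. After reflections, $m,\alpha>0$. The section is
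\begin{equation}\label{eq:sec}
y^2=P(z)-(mz+\alpha)^2 .
\end{equation}
It is centered at height $0$, so $P(z)-2m\alpha z$ is even. It is not an ellipse, so $P$ is not quadratic.
\end{proof}

We now use the fact that $\Sigma$ contains a plane in \emph{every} direction.

\begin{prop}[Ellipse/Diametral]\label{prop:dich}
Every section in $\Sigma$ is an ellipse or diametral.
\end{prop}

\begin{proof}
Suppose not, and apply Proposition \ref{prop:rev}. Let $\zeta_0\in[0,\zeta_1)$ be the largest number such that $P$ is quadratic on $[-\zeta_0,\zeta_0]$. Since $P-kz$ is even, $P$ is not quadratic near either of $\pm\zeta_0$.

The given plane belongs to a continuous family
\[
x=mz+\alpha(m),\qquad m\in\R,
\]
in $\Sigma$. Let $z_c(m)$ be the height of the center of the section, and $\zeta(m)$ its greatest height. Within the band, the right side of \eqref{eq:sec} is symmetric about $z_c$. In particular, $z_c=0$ implies $2m\alpha=k$.

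\textbf{Step 1.} \emph{If $z_c=0$ and $\zeta>\zeta_0$ at some $m$, the same holds nearby.}

Otherwise, take nearby slopes with $0\ne z_c\to0$. Combining the two symmetries, we find that $(P(z)-P(z-2z_c))/z_c$ is affine in $z$ on a fixed neighborhood of $[-\zeta_0,\zeta_0]$. In the limit, $P$ is quadratic there, contradicting the choice of $\zeta_0$.

\textbf{Step 2.} Decrease $m$ from $m_1$. The center $(k/(2m),0,0)$ must stay in $K$. So we reach a first $m_*>0$ with $z_c=0$ and $\zeta=\zeta_0$. In particular, $\zeta_0>0$.

Put $\eta(m)=k/(2m)+m\zeta_0$. By \eqref{eq:sec}, we have $\eta(m_*)^2=P(\zeta_0)$, and $\eta(m)<\eta(m_*)$ for $m$ slightly above $m_*$. Since $\eta$ is convex, $\eta'(m_*)<0$, and
\begin{equation}\label{eq:miss}
\eta(m)^2>P(\zeta_0)\qquad\text{for }0<m<m_* .
\end{equation}
The inequality $\eta'(m_*)<0$ says that $\alpha-m_*\zeta_0>0$. So at $m_*$, the highest and lowest points of the section both lie on the meridian $x=+\sqrt{P(z)}$, $y=0$. By continuity, they stay on that meridian as long as the section stays in the band.

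\textbf{Step 3.} \emph{For all $m\le m_*$, the section lies in the slab $|z|\le\zeta_0$.}

Otherwise, consider a section just after the family first leaves the slab. It still lies in the band, and $|z_c|<\zeta_0$. If $z_c\ne0$, reflection in $z_c$ carries a neighborhood of the nearer of $\pm\zeta_0$ into $(-\zeta_0,\zeta_0)$. This makes $P$ quadratic near that point, which is false.

So $z_c=0$. The highest and lowest points have $x>0$, so $\alpha>0$, and $m=k/(2\alpha)\in(0,m_*)$. But then \eqref{eq:miss} shows that the section does not reach height $\zeta_0$, a contradiction.

Thus every $m\le m_*$ is the slope of a chord of the graph of $\sqrt P$ over $[-\zeta_0,\zeta_0]$. That function is concave on a larger interval, and hence Lipschitz on this one. Letting $m\to-\infty$ gives a contradiction.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to assemble the elliptical sections. For that we need a local form of the theorem of Bianchi and Gruber \cite{bg}.

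\begin{lem}\label{lem:Q}
Let $\cP\subset\US^2$ be open and connected, and suppose $S\cap H_u$ is an ellipse for each $u\in\cP$. Then these ellipses all lie on one quadric.
\end{lem}

\begin{proof}
Choose an interior point $q$ of $K$ for which $\delta(u)-q\cdot u$ takes both signs on $\cP$. Infinitely many of our planes pass through $q$. Perturb four of them within the family, to get planes $H_1,\dots,H_4$ that meet pairwise in the interior of $K$, with any three normals independent.

Let $F_i$ be a quadratic equation on $H_i$ for its ellipse, and put $q_0=H_1\cap H_2\cap H_3$. On $H_i\cap H_j$, the polynomials $F_i$ and $F_j$ have the same two zeros. If $q_0\notin S$, scale so that $F_i(q_0)=1$ for $i\le3$. If $q_0\in S$, scale so that each $dF_i(q_0)$ is the restriction of one supporting covector of $K$. In both cases, $F_1,F_2,F_3$ agree on the common lines. So they extend to a quadratic polynomial on $\R^3$, defining a quadric $\cQ$.

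A dense set of the planes near $H_4$ contain at most one endpoint of the three chords $K\cap H_i\cap H_j$, $i<j\le3$. The ellipse in such a plane meets $\cQ$ in at least five points, or in four with a tangency at $q_0$. It therefore lies on $\cQ$. So the relatively closed set
\[
\mathcal C=\{u\in\cP: S\cap H_u\subset\cQ\}
\]
has interior.

If $\mathcal C\ne\cP$, its boundary separates $\cP$, and so contains a nontrivial continuum $\Gamma$. The points $q\in S$ for which $\delta(u)-q\cdot u$ takes both signs on $\Gamma$ form a nonempty open set. Each lies on a section with $u\in\Gamma$, and hence on $\cQ$. All sections near such a section have an arc in this open set, and so lie on $\cQ$. This puts a point of $\Gamma$ in the interior of $\mathcal C$, a contradiction.
\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
Let $K\subset\R^3$ be a strictly convex body with a central family. Then $K$ is central, and each section in the family that misses the center is an ellipse. Moreover, $K$ is an ellipsoid unless $H_u$ and $H_{-u}$ both contain the center for a nonempty open set of $u$.
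\end{thm}

\begin{proof}
If $q\in S$ has outer normal $N$, then $\delta(u)-q\cdot u$ is negative at $N$ and positive at $-N$. So the sections cover $S$. By Lemma \ref{lem:Q}, it follows that
\begin{equation}\label{eq:all}
\text{if all the sections are ellipses, then $K$ is an ellipsoid.}
\end{equation}

Suppose they are not all ellipses. By Proposition \ref{prop:dich}, an open set of them are diametral. Put their common center (Lemma \ref{lem:O}) at the origin. Then $\delta^{-1}(0)$ has interior, and every section with $\delta\ne0$ is an ellipse.

A plane with $\delta=0$ meets a diametral section in a longest chord of $K$, bisected by the origin. So its own section is centered at the origin too.

We show that the origin bisects the chord through it in any direction $v$. This is now clear if $\delta$ vanishes somewhere on the great circle $v^\perp$. Otherwise, that circle lies in one component $\cP$ of $\{\delta\ne0\}$. Let $\cQ$ be the quadric given by Lemma \ref{lem:Q}.

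The boundary of $\cP$ separates the sphere, and so is infinite. The corresponding planes cut $\cQ$ in origin-centered ellipses. Hence the equation of $\cQ$ has no linear part, and has a nonzero constant term.

Let $q$ be an endpoint of our chord, with outer normal $N$. Suppose $\delta>0$ on $\cP$. Move $u$ from $v^\perp$ to $N$ within the hemisphere $q\cdot u>0$, stopping at the first zero of $\delta(u)-q\cdot u$. Up to and including that point, $\delta>0$, so $u$ stays in $\cP$. Thus $q\in\cQ$. If $\delta<0$ on $\cP$, move toward $-N$ instead. Both endpoints therefore lie on $\cQ$, and must be opposite. This proves $K=-K$.

Finally, $\tilde\delta(u)=\max(|\delta(u)|,|\delta(-u)|)$ defines another central family. Its sections are ellipses wherever $\tilde\delta>0$. If that set is dense, they are all ellipses, and \eqref{eq:all} applies.
\end{proof}

\section{Application to higher dimensions}\label{sec:app}

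Central families pass to projections, so the three-dimensional result implies the general one.

\begin{thm}\label{thm:n}
Let $K\subset\R^n$, $n\ge3$, be a strictly convex body with a central family. Then $K$ is central. It is an ellipsoid unless $H_u$ and $H_{-u}$ both contain its center for a nonempty open set of $u$.
\end{thm}

\begin{proof}
Let $\pi$ be orthogonal projection onto a three-dimensional subspace. For $u$ in that subspace, $\pi(K\cap H_u)=\pi K\cap H_u$. So the strictly convex body $\pi K$ has a central family, and is central by Theorem \ref{thm:main}. The odd part of the support function of $K$ is thus linear on each three-dimensional subspace, and hence linear. So we may assume $K=-K$.

Define $\tilde\delta$ as above, and suppose it is positive on a dense set. For $u$ in that set, Theorem \ref{thm:main} makes every two-dimensional projection of $K\cap\{q\cdot u=\tilde\delta(u)\}$ an ellipse. By continuity, this holds for all $u$. Then \eqref{eq:all} makes each $\pi K$ an ellipsoid. The support function of $K$ therefore satisfies the parallelogram law, and $K$ is an ellipsoid.
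\end{proof}

In particular, we obtain the conjecture of Barker and Larman \cite{bl} for strictly convex bodies, without the symmetry assumed in \cite{mo}.

\begin{cor}
Let $K\subset\R^n$, $n\ge3$, be strictly convex, and let $L$ be a compact convex set in its interior with more than one point. If every supporting hyperplane of $L$ cuts $K$ in a central set, then $K$ is an ellipsoid.
\end{cor}

\begin{proof}
Take $\delta$ to be the support function of $L$. Then $H_u$ and $H_{-u}$ are distinct parallel hyperplanes for a dense set of $u$, so Theorem \ref{thm:n} applies.
\end{proof}

\end{document}
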